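\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Double points and bounds for many T-singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Figueroa, Rana and Urz\'ua bounded the T-singularities of a non-rational surface with ample canonical class by first classifying certain exceptional divisors into nine types. We give a short proof of their bound which needs no classification. These divisors are blow-ups of double points of a curve, and it is enough to tell nodes from the other double points. The proof gives a stronger inequality, with a maximum in place of an average. As an application, we recover the nine types.
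\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Stable surfaces with fixed $K^2$ and $\chi$ form a bounded family \cite{KSB88,A94}, and so only finitely many T-singularities occur on them. One would like to make this finiteness effective. Recall that a \textit{T-singularity} is either an ADE singularity or a cyclic quotient singularity $\frac{1}{dn^2}(1,dna-1)$ with $0<a<n$ coprime. In the second case its minimal resolution is a chain of $r$ rational curves, called a \textit{T-chain}, and the quantity to bound is $r-d$.

Rana and Urz\'ua \cite{RU17} found the optimal bound for non-rational surfaces with one singularity. Evans and Smith \cite{ES17} obtained a similar bound for $d=1$ and $p_g>0$ by symplectic methods. Any number of singularities was treated by Figueroa, Rana and Urz\'ua \cite{FRU23}, whose methods were developed further in \cite{MNU24,CU26}. \textit{Our aim is to give a short proof of the main theorem of \cite{FRU23}.}

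Throughout, $W$ is a normal projective complex surface which is not rational, has only T-singularities, and has $K_W$ ample. It need not be smoothable. In the diagram
$$\xymatrix{ & X \ar[ld]_{\pi} \ar[rd]^{\phi} & \\ S & & W}$$
$\phi$ is the minimal resolution and $\pi$ is a sequence of $m$ blow-downs to a minimal surface. Let $E_1,\ldots,E_m$ be the total transforms in $X$ of the $m$ exceptional curves. Let $C$ be the sum of the $l$ T-chains in $X$, and put
$$N:=2(K_W^2-K_S^2)-K_S\cdot\pi(C).$$

In \cite{FRU23} the $E_i$ with $E_i\cdot C=1$ are sorted into nine types, and the maximal ones define a graph $G$ whose vertices are the T-chains. We recall the types and the graph in Section~\ref{s6}. A connected component $G'$ of $G$ is a tree (G1), or has one cycle and no loop (G2), or has one loop and no other cycle (G3). Let $l'$ be its number of vertices, and let $R'-D'$ be the sum of $r-d$ over them. Define $l(G')$ and $f(G')$ as follows.

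\begin{center}
\begin{tabular}{|l|c|c|}
\hline
$G'$ & $l(G')$ & $f(G')$\\ \hline
G1 & $l'$ & $0$\\
G2 & $2l'$ & $1/2$\\
G3, loop of type (C.1) & $2l'$ & $0$\\
G3, loop of type (T.2.3), (T.3.1), (T.3.2) or (C.2) & $l'$ & $1$\\
G3, loop of type (T.2.4) & $l'$ & $2$\\
G3, loop of type (T.2.5) & $l'$ & $3$\\ \hline
\end{tabular}
\end{center}

\begin{theorem}[{\cite[Theorem 1.3]{FRU23}}]\label{FRU}
Summing over the components of $G$, we have
$$\sum_{G'}\frac{R'-D'}{l(G')}\leq N+\sum_{G'}f(G').$$
\end{theorem}

The original proof classifies the $E_i$ with $E_i\cdot C=1$ by a long analysis of dual graphs on $X$, and then estimates each of the nine types. We look instead at the point which is blown up to produce $E_i$. It is always a singular point of the image of $C$, and it is a double point when $E_i\cdot C=1$ (Section~\ref{s3}). Over a node, $E_i$ is a chain with a single $(-1)$-curve. Any other double point accounts for the $(-2)$-curve at the end of some T-chain (Section~\ref{s4}).

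These two facts suffice to define a graph $H$ on the T-chains, with constants $\varepsilon(H')\in\{\frac12,1\}$ and $f(H')$ for each component $H'$. Two local estimates then give the following in Section~\ref{s5}.

\begin{theorem}[Theorem~\ref{main}]\label{mainintro}
Let $\rho(H')$ be the largest value of $r-d$ on $H'$. Then
$$\sum_{H'}\varepsilon(H')\,\rho(H')\leq N+\sum_{H'}f(H').$$
\end{theorem}

Up to a few edges, $H$ is $G$ and $\varepsilon=l'/l(G')$. Theorem~\ref{FRU} follows because a maximum is at least an average. Section~\ref{s6} makes this translation. Since the nine types enter the statement of Theorem~\ref{FRU}, we also derive them there, so that no result of \cite{FRU23} or \cite{RU17} is assumed.

\begin{remark}
Several ingredients come from earlier work. The use of the numbers $E_i\cdot C$ goes back to \cite{R14,RU17}, and Proposition~\ref{first} is \cite[Proposition 4.1]{FRU23}. The idea that the center of a T-chain resists contraction is from \cite[Section 2]{FRU23}. From \cite[Section 5]{FRU23} we take the idea of the graph, the reason why its components have at most one cycle, the form of the local estimates, the matching of edges with vertices, and the outline of Lemma~\ref{cycle}. The case of a loop in that lemma is \cite[Lemma 2.15]{RU17}. Analogous configurations over singular elliptic fibers were classified by Kawamata \cite[Theorem 4.2]{K92}. Our contribution is to organize the argument by double points, and to replace the case analysis by Lemma~\ref{key} and the count \eqref{count}.
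\end{remark}

\section{Preliminaries}\label{s2}

We write $[b_1,\ldots,b_r]$ for a chain of smooth rational curves with self-intersections $-b_i$, and $2^s$ for $s$ consecutive entries $2$. By \cite[Proposition 3.11]{KSB88}, the T-chains with a given $d$ are the chains obtained from $[4]$ (if $d=1$) or $[3,2^{d-2},3]$ (if $d\geq2$) by iterating the operations
\begin{equation}\label{ops}
[b_1,\ldots,b_r]\mapsto[2,b_1,\ldots,b_r+1],\qquad [b_1,\ldots,b_r]\mapsto[b_1+1,\ldots,b_r,2].
\end{equation}
For a T-chain $V$ we put $\rho(V):=r-d$. This is the number of operations used.

For an irreducible curve $B\subset X$ let $b(B):=-B^2$. Define its \textit{log discrepancy} $\alpha(B)$ by
$$\phi^*K_W\equiv K_X+\sum_{B\subset C}(1-\alpha(B))B,$$
with $\alpha(B)=1$ if $B\not\subset C$. By adjunction, the log discrepancies $\alpha_1,\ldots,\alpha_r$ of a T-chain are the unique solution of
\begin{equation}\label{rec}
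b_i\alpha_i=\alpha_{i-1}+\alpha_{i+1},\qquad \alpha_0=\alpha_{r+1}=1.
\end{equation}

\begin{proposition}\label{chain}
Let $V=[b_1,\ldots,b_r]$ be a T-chain, read from either end. Then $\alpha_i=t_i/n$ for integers $t_0,\ldots,t_{r+1}$ and $n\geq 2$ with the following properties.
\begin{itemize}
\item[(i)] We have $0<t_i<n$ for $1\leq i\leq r$, and $t_1+t_r=n$. Some $t_i$ equals $1$.
\item[(ii)] $K_X\cdot V=\sum_i(b_i-2)=\rho(V)+2$.
\item[(iii)] If $c$ is the first index with $t_c=1$, then $\rho(V)=\sum_{i<c}(b_i-1)+t_{c-1}-2$.
\item[(iv)] If $b_1=\cdots=b_s=2$, then $s<c$ and $b_r\geq s+2$.
\end{itemize}
\end{proposition}

\begin{proof}
For the initial chains take $(t_i)=(2,1,\ldots,1,2)$. By \eqref{rec}, the operations \eqref{ops} turn $(n,t_1,\ldots,t_r,n)$ into
$$(n+t_r,\,n,\,t_1,\ldots,t_r,\,n+t_r)\qquad\text{and}\qquad(n+t_1,\,t_1,\ldots,t_r,\,n,\,n+t_1)$$
respectively (compare \cite[Lemma 3.4]{S89}). All four claims follow by induction. For (iii), the first operation adds a term $1$ to the sum. The second adds $1$ to $b_1$ if $c>1$, and to $t_0$ if $c=1$.
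\end{proof}

We call $n$ the \textit{index} of $V$, and the curves with $t_i=1$ \textit{central}. By (iv), at most one end of $V$ is a $(-2)$-curve. If there is one, we call it the \textit{tip} of $V$. The maximal chain of $(-2)$-curves of $V$ starting at the tip is the \textit{tail}.

An \textit{intermediate surface} is a surface $Y$ obtained from $X$ by successive contractions of $(-1)$-curves.

\begin{lemma}\label{nef}
The morphism $\pi$ factors through every intermediate surface $Y$, and $K_Y\cdot\Gamma\geq0$ for every nef divisor $\Gamma$ on $Y$. In particular, $K_Y\cdot B\geq-1$ for every irreducible curve $B$, and no $(-1)$-curve on $Y$ meets two different $(-2)$-curves.
\end{lemma}

\begin{proof}
If $K_S$ were not nef, then $S$ would be ruled over a curve of positive genus. The curves contracted by $\phi$ are rational, so they would miss a general fiber, and $\phi^*K_W$ would have degree $-2$ on it. Hence $K_S$ is nef, and $S$ is the unique minimal model. So $\pi$ factors through $Y$, and $K_Y$ is the sum of a nef and an effective divisor.

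If $K_Y\cdot B<0$, then $B$ is not nef, and so it is a $(-1)$-curve. If a $(-1)$-curve $F$ met two $(-2)$-curves $A$ and $A'$, then $A+2F+A'$ would be nef of canonical degree $-2$.
\end{proof}

\section{Base points and a first inequality}\label{s3}

Let $C_Y$ be the push-forward of $C$ to an intermediate surface $Y$. A curve and its images are denoted by the same letter, but $b(B)$ and $\alpha(B)$ always refer to $X$.

A \textit{base point} is a point $p$ of some $Y$ over which $X\to Y$ is not an isomorphism. Its blow-up is again an intermediate surface. Let $A_p$ be the exceptional curve, and let $E_p$ be its total transform in $X$. We identify base points with the same $A_p$, so there are $m$ of them and the $E_p$ are the $E_i$.

We say that $q$ \textit{lies over} $p$ if $A_q\subset E_p$, allowing $q=p$. The supports of any two of the $E_p$ are nested or disjoint. The germ of $C_Y$ at $p$ is obtained by contracting $E_p$, so it does not depend on $Y$. We call $p$ a node, a cusp or a tacnode if this germ is $y^2=x^e$ with $e=2$, $3$ or $4$ respectively.

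\begin{lemma}\label{mult}
Let $\mu$ be the multiplicity of $C_Y$ at a base point $p$. Then $\mu\geq2$, and $E_p\cdot C$ equals $\mu-1$ if $A_p\subset C$ and $\mu$ otherwise. If $p$ is a node with branches on the curves $B$ and $B'$, then
\begin{equation}\label{super}
\alpha(A_p)>\alpha(B)+\alpha(B').
\end{equation}
\end{lemma}

\begin{proof}
We have $E_p\cdot B=\operatorname{mult}_pB$ for a curve $B$ not contracted in $Y$, $E_p\cdot A_p=-1$, and $E_p\cdot B=0$ for all other contracted curves. This gives $E_p\cdot C$. The divisor $E_p$ contains a $(-1)$-curve, which $\phi$ does not contract. Since $K_W$ is ample,
$$0<\phi^*K_W\cdot E_p=-1-(1-\alpha(A_p))+\sum_{B\subset C_Y}(1-\alpha(B))\operatorname{mult}_pB.$$
As $0<\alpha\leq 1$, this gives both $\mu\geq2$ and \eqref{super}.
\end{proof}

Thus \textit{only singular points of the image of $C$ are blown up}. We use this constantly. Call $p$ \textit{bad} if $E_p\cdot C=1$, that is, if $p$ is a double point and $A_p\subset C$. Let $Z$ be the number of bad points.

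\begin{proposition}\label{first}
Summing over all T-chains, we have $\sum_V\rho(V)-Z\leq N$.
\end{proposition}

\begin{proof}
Adding the equations \eqref{rec} along a T-chain gives $\sum\alpha_i(b_i-2)=2-\alpha_1-\alpha_r=1$. Hence, by Proposition~\ref{chain}(ii),
$$K_W^2=K_X\cdot\phi^*K_W=K_S^2-m+\sum_V(\rho(V)+1).$$
Intersecting $K_X=\pi^*K_S+\sum E_p$ with $C$ gives $K_S\cdot\pi(C)=\sum_V(\rho(V)+2)-\sum_pE_p\cdot C$. Therefore
$$N=\sum_V\rho(V)+\sum_p(E_p\cdot C-2),$$
and the last sum is at least $-Z$ by Lemma~\ref{mult}.
\end{proof}

\section{The two kinds of bad points}\label{s4}

Let $q$ be a node of $C_Y$, not necessarily a base point. By Lemma~\ref{mult}, every base point over $q$ is a node of the total transform of the two branches, and both curves through it belong to $C$.

Choose a branch at $q$, lying on a curve $B$. Let $k\geq0$ be the number of base points over $q$ on the strict transforms of this branch. Let $B^+$ be the exceptional curve of the last of them, or the curve containing the other branch if $k=0$. In either case $B^+$ meets $B$ on $X$.

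\begin{lemma}\label{key}
If $B$ is central in a T-chain of index $n$, then $n\,\alpha(B^+)\geq k+1$.
\end{lemma}

\begin{proof}
Applying \eqref{super} $k$ times gives $\alpha(B^+)>k\,\alpha(B)=k/n$. The curve $B^+$ lies in the T-chain of $B$ or is not in $C$, so $n\,\alpha(B^+)$ is an integer.
\end{proof}

\begin{proposition}\label{node}
Let the base point $p$ be a node with branches on $B$ and $B'$, possibly with $B=B'$. Then $E_p$ contains no central curve, and it is supported on the middle part of a chain
$$B-L-F-L'-B'.$$
Here $F$ is a $(-1)$-curve, and $L$, $L'$ are possibly empty end segments of the T-chains of $B$, $B'$. The number of bad points over $p$ is the number $z$ of curves in $L+L'$, and
\begin{equation}\label{count}
z+1=k+\sum_{A\subset L}(b(A)-1),
\end{equation}
where $k$ counts the base points over $p$ on the branch $B$. Moreover:
\begin{itemize}
\item[(i)] if $L$ is empty, then $L'$ consists of $(-2)$-curves;
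\item[(ii)] if $z>0$, then $p$ is bad and $F$ meets a tip contained in $E_p$.
\end{itemize}
\end{proposition}

\begin{proof}
Only nodes are blown up, so $E_p$ is a chain which joins $B$ to $B'$ and meets no other curve of $C$. A component not in $C$ carries no base point, and so it is a $(-1)$-curve.

Suppose that a component $A$ is central, in a T-chain of index $n$. It appears as a $(-1)$-curve through two nodes. If there are $k_1$ and $k_2$ base points on $A$ over these nodes, then $b(A)=1+k_1+k_2$. But \eqref{rec} and Lemma~\ref{key} give
$$b(A)=n\,b(A)\,\alpha(A)\geq(k_1+1)+(k_2+1),$$
a contradiction. Two $(-1)$-curves in $E_p$ cannot meet, so between two consecutive ones there would be a whole T-chain, and hence a central curve. Thus there is exactly one $(-1)$-curve $F$, and $E_p$ has the stated form.

Each of the $z+1$ base points $q$ over $p$ is a node, and it is bad unless $A_q=F$. Its divisor $E_q$ is a subchain containing $F$, so exactly one branch of $q$ is on the side $B-L$. A curve $A\subset L$ carries $b(A)-1$ base points. This proves \eqref{count}.

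The formula \eqref{count} for the side $L'-B'$ gives (i). If $z>0$, then $A_p\neq F$, so $p$ is bad. Also, a neighbor of $F$ in $E_p$ must become a $(-1)$-curve when $F$ is contracted, and so it is a tip.
\end{proof}

The same count controls the other double points. Only the case $j=1$ of the next lemma is needed for Theorem~\ref{mainintro}.

\begin{lemma}\label{tail}
Let $B_1,\ldots,B_j\subset C$ form a chain of $(-2)$-curves on an intermediate surface $Y$. Assume that it meets the rest of $C_Y$ at most once, transversally and at $B_j$, and that $b(B_i)=2$ for $i<j$. Then $b(B_j)=2$, and $B_1,\ldots,B_j$ are the first curves of a tail.
\end{lemma}

\begin{proof}
The only possible base point on the chain is the node $q$ where it meets the rest of $C_Y$. So the chain begins a T-chain $V$. Suppose that $q$ is a base point, with $k$ base points over it on $B_j$. By Proposition~\ref{node}, the curves of $V$ after $B_j$ lie in $E_q$ and are not central. The curves before $B_j$ are not central by Proposition~\ref{chain}(iv). So $B_j$ is central, and Lemma~\ref{key} gives
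$$2+k=b(B_j)=t_{j-1}+t_{j+1}\geq2+(k+1),$$
which is absurd.
\end{proof}

\begin{proposition}\label{nonnode}
Let $p$ be a bad point which is not a node. Then $A_p$ is a tip, unless $p$ is a cusp and the next base point on $A_p$ is a bad tacnode.
\end{proposition}

\begin{proof}
The germ at $p$ is $y^2=x^e$ with $e\geq3$. Its strict transform meets $A_p$ at a single point $q$, which is a base point because $b(A_p)\geq2$. Blow up $q$, so that $A_p$ becomes a $(-2)$-curve.

If $e\geq4$, then $A_p$ is now disjoint from the germ and meets $A_q$ transversally. If $e=3$, then $q$ is a tacnode, and now $A_p$, $A_q$ and the germ pass through one point, pairwise transversally. Hence Lemma~\ref{tail} applies to $A_p$ unless $e=3$ and $A_q\subset C$.
\end{proof}

\section{The graph of bad points and the bound}\label{s5}

\begin{definition}
The graph $H$ has the T-chains as vertices, and two kinds of weighted edges.
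\begin{itemize}
\item Let $p$ be a bad node which lies over no other node. In Proposition~\ref{node}, name the sides so that $F$ meets a tip in $L'$. We draw an \textit{arrow} of weight $z$ from the T-chain of $B'$ to the T-chain of $B$. These two T-chains may coincide.
\item Let $q$ be a bad point, not a node, such that $A_q$ is the tip of $V$. We draw a \textit{non-nodal loop} at $V$. Its weight is $2$ if $q$ is the tacnode following a bad cusp, and $1$ otherwise.
\end{itemize}
\end{definition}

By Propositions~\ref{node} and~\ref{nonnode}, every bad point is counted in some weight. For a component $H'$ of $H$, let $w(H')$ be the sum of $\rho$ over its vertices minus the sum of its weights. Proposition~\ref{first} gives
\begin{equation}\label{sumw}
\sum_{H'}w(H')\leq N.
\end{equation}

\begin{proposition}\label{shape}
At most one edge starts at each vertex. Hence each component of $H$ has at most one cycle, counting loops as cycles, and this cycle is directed.
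\end{proposition}

\begin{proof}
An edge starting at $V$ is determined by the base point $q$ for which $A_q$ is the tip of $V$. If $q$ is a node, the edge is the arrow of the maximal node over which $q$ lies. Otherwise $q$ lies over no node, and the edge is the non-nodal loop of $q$.
\end{proof}

We need one estimate for arrows and one for cycles.

\begin{lemma}\label{edge}
Let an arrow of weight $z$ join two different vertices, and let $V$ be either of them. Then $z\leq\rho(V)$, unless $V=[2,5,3]$, $z=\rho(V)+1$, and $V$ has a non-nodal loop of weight $2$. This exception occurs for at most one arrow at $V$.
\end{lemma}

\begin{proof}
Let $p$ be the node of the arrow. Ignoring the direction, name the sides so that $L+B\subset V$. Contracting $E_p$ lowers $K\cdot B$ by $k$, so $k\leq b(B)-1$ by Lemma~\ref{nef}.

Suppose first that $F$ meets an end of $V$, and read $V$ from that end. Since $L$ has no central curve, $B$ is the $j$-th curve for some $j\leq c$. If $j<c$, then \eqref{count} and Proposition~\ref{chain}(iii) give $z+1\leq\sum_{i<c}(b_i-1)\leq\rho(V)$. If $j=c$, then $k\leq t_{c-1}-1$ by Lemma~\ref{key}, and the same two formulas give $z\leq\rho(V)$.

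Otherwise $L$ is empty, $k=z+1$, and $B$ is not an end of $V$. Some end of $V$ is not a $(-2)$-curve, so
$$\rho(V)+2\geq(b(B)-2)+1\geq z+1.$$
Assume $z>\rho(V)$. Then equality holds throughout, so $V=[2^s,z+2,2^{s'},3]$ with $s\geq1$, and contracting $E_p$ makes $B$ a $(-1)$-curve. Lemma~\ref{nef} gives $s'=0$, and Proposition~\ref{chain}(iv) gives $s=1$. Undoing \eqref{ops}, we find $V=[2,5,3]$ and $z=3$.

After contracting $E_p$, the chain $V$ is $[2,1,3]$. It meets the rest of the image of $C$ only where $B'$ crosses $B$. Contracting $B$, then the tip, and then the third curve produces a triple point, a tacnode and a cusp. The last two are bad, and they give the loop of weight $2$. Contracting a second arrow of this kind would make $K\cdot B<-1$.
\end{proof}

\begin{lemma}\label{cycle}
Let $V_1\to\cdots\to V_s\to V_1$ be a cycle of arrows with least weight $z_0$. Then $\rho(V_j)\geq2z_0-1$ for some $j$. If $s=1$, then $\rho(V_1)\geq2z_0$.
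\end{lemma}

\begin{proof}
Indices are taken modulo $s$. Let $T_j$ be the tail of $V_j$, let $\tau_j$ be its length, and let $Q_j$ be the next curve of $V_j$. The $(-1)$-curve $F_j$ of the arrow starting at $V_j$ joins the tip of $V_j$ to another curve $P_{j+1}\subset V_{j+1}$. By Lemma~\ref{nef}, $P_{j+1}$ is not a $(-2)$-curve. Hence $F_j+T_j$ contracts to a node with branches on $P_{j+1}$ and $Q_j$. By maximality, it is contained in the divisor $L+F_j+L'$ of the arrow. There are two possibilities.
\begin{itemize}
\item[(a)] $L$ is empty. Then the weight is $\tau_j$, by Proposition~\ref{node}(i).
\item[(b)] $L$ is not empty. Then $P_{j+1}\subset L$ is an end of $V_{j+1}$. It must be the next curve of the divisor to be contracted after $F_j+T_j$, because $b(Q_j)\geq3$. So $b(P_{j+1})=\tau_j+2$, and $\tau_{j+1}\leq\tau_j$ by Proposition~\ref{chain}(iv).
\end{itemize}

Let $\beta_j$ be the log discrepancy of the tip of $V_j$. If $P_{j+1}$ is an end, then $\alpha(P_{j+1})=1-\beta_{j+1}$, and \eqref{super} for $F_j$ gives $\beta_j<\beta_{j+1}$. This cannot hold all around the cycle, so we may assume that $P_2$ is not an end of $V_2$. The arrow from $V_1$ is then of kind (a), and $z_0\leq\tau_1$. Following the cycle from $V_2$ to the first arrow of kind (a), we also get $z_0\leq\tau_2$.

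Let $\Gamma$ be the part of $V_2$ from $Q_2$ to $P_2$. It omits the last curve of $V_2$, so $\rho(V_2)+2\geq K_X\cdot\Gamma+\tau_2$ by Proposition~\ref{chain}(ii),(iv). Let $Y$ be the contraction of $F_1+T_1$ and $F_2+T_2$, which are equal if $s=1$ and disjoint otherwise. On $\Gamma$, this lowers the canonical degree by $\tau_1+1$ at $P_2$ and by $1$ at $Q_2$. Therefore
$$\rho(V_2)\geq\tau_1+\tau_2+K_Y\cdot\Gamma\geq2z_0+K_Y\cdot\Gamma.$$
Since $K_X\cdot Q_2\geq1$, the only component of $\Gamma$ which can have negative degree on $Y$ is $P_2$. So $K_Y\cdot\Gamma\geq-1$ by Lemma~\ref{nef}.

If $s=1$, then on $Y$ the curve $\Gamma$ is a cycle of rational curves or a nodal rational curve. Hence $K_Y+\Gamma$ has degree $0$ on each component. If $K_Y\cdot\Gamma=-1$, then $K_Y$ has degree at most $0$ on each component, so $\Gamma$ is nef. This contradicts Lemma~\ref{nef}.
\end{proof}

For a component $H'$ of $H$, let $\rho(H')$ be the maximum of $\rho$ on its vertices, and define:

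\begin{center}
\begin{tabular}{|l|c|c|}
\hline
cycle of $H'$ & $\varepsilon(H')$ & $f(H')$\\ \hline
none & $1$ & $0$\\
two or more arrows & $1/2$ & $1/2$\\
one arrow & $1/2$ & $0$\\
non-nodal loop of weight $1$ & $1$ & $1$\\
non-nodal loop of weight $2$, not at $[2,5,3]$ & $1$ & $2$\\
non-nodal loop of weight $2$ at $[2,5,3]$ & $1$ & $3$\\ \hline
\end{tabular}
\end{center}

\begin{theorem}\label{main}
Every component satisfies $w(H')\geq\varepsilon(H')\rho(H')-f(H')$. Consequently
$$\sum_{H'}\varepsilon(H')\,\rho(H')\leq2(K_W^2-K_S^2)+\sum_{H'}f(H')-K_S\cdot\pi(C).$$
\end{theorem}

\begin{proof}
If $H'$ has a cycle, delete from it an edge of least weight $z_0$; otherwise put $z_0=0$. Root the remaining tree at a vertex where $\rho$ is largest. Sending each edge to its endpoint farther from the root is a bijection onto the other vertices. Adding up Lemma~\ref{edge} over these pairs gives
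\begin{equation}\label{root}
w(H')\geq\rho(H')-z_0-\eta,
\end{equation}
where $\eta=1$ in the last row of the table and $\eta=0$ in the others. In the second and third rows, Lemma~\ref{cycle} gives $z_0\leq\frac12\rho(H')+f(H')$. In the remaining rows $z_0+\eta=f(H')$. This proves the first claim, and \eqref{sumw} gives the second.
\end{proof}

\section{Applications: the nine types and Theorem~\ref{FRU}}\label{s6}

Suppose that $L$ is empty in Proposition~\ref{node}. We then call $F+L'$ a \textit{leg} at $B$, \textit{ending on} the T-chain of $B'$. Its \textit{length} $u\geq0$ is the number of curves of $L'$. These are the first $u$ curves of a tail, and $k=u+1$. In this language, the types of \cite[Section 4]{FRU23} are the following supports for $E_i$.

\begin{itemize}
\item[(T.2.1)] A leg of length $u\geq1$ at a curve of one T-chain, ending on another.
\item[(T.2.2)] A chain $L+F+L'$, with $L$, $L'$ nonempty end segments of different T-chains.
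\item[(T.2.3)] An initial segment $[2^v,u+2]$ of a T-chain, $v\geq1$, with a leg of length $u\geq0$ at its last curve, ending on another T-chain.
\item[(T.2.4)] An initial segment $[2,2]$ of a T-chain, a T-chain $[4]$, and a $(-1)$-curve joining $[4]$ to the second $(-2)$-curve.
\item[(T.2.5)] A T-chain $[2,5,3]$ with a leg of length $3$ at its middle curve.
\item[(T.3.1)] A T-chain $[2^{u+v-1},u+v+3]$ with legs of lengths $u,v\geq1$ at its last curve.
\item[(T.3.2)] A T-chain $[2^v,u+3,2^{u-2},v+2]$, $v\geq1$, with a leg of length $u$ at its central curve and a leg of length $v$ at its last curve.
\item[(C.1)] A leg of length $u\geq1$ at a curve of a T-chain, ending on the same T-chain.
\item[(C.2)] An initial segment $[2^u]$ of a T-chain, $u\geq1$, and a $(-1)$-curve joining its last curve to a later curve of the same T-chain.
\end{itemize}

\begin{theorem}[{\cite[Theorem 1.2]{FRU23}}]\label{types}
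If $p$ is bad, then $E_p$ is of one of these types.
\end{theorem}

\begin{proof}
If $p$ is a node, Proposition~\ref{node} gives (T.2.1), (C.1) or (T.2.2). Here $F$ cannot join the two ends of one T-chain, by \eqref{super} and $t_1+t_r=n$.

Now let the germ be $y^2=x^e$ with $e\geq3$. Let $D_1=A_p,D_2,\ldots$ be the exceptional curves of the successive base points on its strict transforms, and let $V$ be the T-chain of $D_1$. If $2j\leq e-2$, then $D_1,\ldots,D_j$ begin the tail of $V$, and $D_{j+1}$ is the next curve of $V$. Indeed, by induction $D_j\subset V$, and its only possible base point is the one on the germ. Blowing it up separates $D_j$ from the germ, and Lemma~\ref{tail} applies. Finally $D_{j+1}\subset V$, because $V$ is longer than its tail.

We also use a remark obtained by undoing \eqref{ops}. If a T-chain starts with $2^h$, $h\geq0$, followed by its only central curve, then it is
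\begin{equation}\label{two}
[2^h,h+4]\qquad\text{or}\qquad[2^h,s+5,2^s,h+2]\quad(s\geq0).
\end{equation}
The first chain has index $h+2$. In the second, the curve after the central one has $t=2$, so Lemma~\ref{key} gives $k\leq1$ on that side of the central curve.

\smallskip
\textbf{(Case $e=2h+2$).} The curve $M=D_{h+1}$ crosses the two branches at nodes $q$ and $q'$, which are the only possible base points left. As $M$ has at most two neighbors in $C$, one of them, say $q$, gives a leg at $M$. Let $u$ be its length.

If $q'$ is not a base point, then $b(M)=u+2$. This is (T.2.3), unless the leg ends on $V$. In that case $u=0$, because the tip of $V$ is $D_1$, and we have (C.2).

If $q'$ is a base point, then $M$ is the only central curve of $V$, by Proposition~\ref{node}. For the first chain in \eqref{two}, $q'$ gives a leg of some length $v$, with $h+4=u+v+3$. Lemma~\ref{key} gives $u,v\leq h$, and so $u,v\geq1$. This is (T.3.1). For the second chain, $s+5=1+(u+1)+1$. Its last curve must carry a leg of length $h$ in order to be contracted, and by \eqref{count} there are no further curves in $E_{q'}$. This is (T.3.2).

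\smallskip
\textbf{(Case $e=2h+1$).} The curve $D_h\subset V$ is tangent to the strict transform of the germ, and this tacnode is a base point. If $D_{h+1}\not\subset C$, then there are no further base points, by Lemma~\ref{tail}. This is (C.2), with the $(-1)$-curve passing through a node of $C$.

Otherwise $D_{h+1}$ is a tip by Proposition~\ref{nonnode}, and it is followed by $M=D_{h+2}$. When $M$ appears we have $D_h^2=-3$. The possible base points left are $q=M\cap D_h$ and the point $q'$ where $M$ crosses the germ.

If $q$ is not a base point, then $V=[2^{h-1},3,b(M),2]$. So $h=1$ and $b(M)=5$, and $q'$ gives a leg of length $3$. This is (T.2.5).

If $q$ is a base point, then $D_h$ is the only central curve of $V$, and $b(D_h)=3+k$. The second shape in \eqref{two} would need both $k\leq1$ and $3+k\geq5$. So $V=[2^{h-1},h+3]$, and $q$ gives a leg of length $h-1$ at $D_h$, ending on the T-chain of $M$. The tip of that chain is $D_{h+1}$, so $h=1$ and $V=[4]$. After blowing up $q$, Lemma~\ref{tail} applies to $D_2+M$ and shows that $q'$ is not a base point. This is (T.2.4).
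\end{proof}

We now recall the graph $G$ of \cite[Section 5 and Tables 1--3]{FRU23}. Its vertices are the T-chains. Let $E_p$ be maximal among the divisors of bad points. It contributes an edge for each of its $(-1)$-curves which joins two different T-chains. It also contributes one loop, unless it is of type (T.2.1) or (T.2.2). The labels of $G$ do not enter Theorem~\ref{FRU}.

\begin{proof}[Proof of Theorem~\ref{FRU}]
The previous proof shows what $E_p$ contributes to $H$. It gives the same edges between different vertices as in $G$, except for (T.2.4) and for (T.2.3) with $u=0$. In these two cases the $(-1)$-curve comes from a node which is not bad, and it gives no arrow. The loop becomes:
\begin{itemize}
\item an arrow, for (C.1);
\item a non-nodal loop of weight $1$, for (T.2.3), (T.3.1), (T.3.2) and (C.2);
\item a non-nodal loop of weight $2$, at $[2,2,\ldots]$ for (T.2.4) and at $[2,5,3]$ for (T.2.5).
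\end{itemize}
Types (C.1) and (C.2) have the same dual graph when $u=1$, and we leave this case for last.

Let $G'$ be a component of shape G1, G2 or G3. Then $G'$ is a component of $H$ with $\varepsilon=l'/l(G')$ and the same $f$, or it splits into two components of $H$. In the second case $l(G')=l'$, one piece has a non-nodal loop and the same $f$, and the other is a tree. In both cases Theorem~\ref{main} gives
\begin{equation}\label{compare}
\sum_{H'\subset G'}w(H')\geq\frac{l'}{l(G')}\max_{V\in G'}\rho(V)-f(G')\geq\frac{R'-D'}{l(G')}-f(G').
\end{equation}

In the remaining case, $G'$ is a component $H'$ with a loop of weight $1$ at some $V$, so $w(H')\geq\rho(H')-1$ by \eqref{root}. Moreover $\rho(V)\geq2$. Otherwise the tip of $V$ would have log discrepancy $2/3$ and its other curves $1/3$, and $\phi^*K_W$ would have degree $0$ on the $(-1)$-curve. Hence also $w(H')\geq\frac12\rho(H')$, and \eqref{compare} holds whichever name is given to the loop.

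Adding \eqref{compare} over all $G'$ and using \eqref{sumw} finishes the proof.
\end{proof}

\begin{remark}
Proposition~\ref{shape} also shows that the shapes G1, G2, G3 are exhaustive. The extra edge of (T.2.4) only attaches a leaf $[4]$. The extra edge of (T.2.3) has label $0$ in \cite[Table 1]{FRU23}, and for this purpose we regard it as absent. If it is drawn, the proof above still applies whenever the components have the three shapes, as the statement in \cite{FRU23} presupposes.
\end{remark}

Finally, the maximum in Theorem~\ref{main} bounds each singularity independently of $l$.

\begin{corollary}
Every T-chain of $W$ satisfies $r-d\leq\max\{2N+1,\,N+3\}$.
\end{corollary}

\begin{proof}
By Proposition~\ref{chain}(iii),(iv), $\rho(V)$ is at least the length of the tail of $V$. A component with $f=\frac12$, $1$, $2$ or $3$ contains a tail of length at least $1$, $1$, $2$ or $3$ respectively. So all the terms $\varepsilon(H')\rho(H')-f(H')$ are nonnegative, and by Theorem~\ref{main} each of them is at most $N$.
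\end{proof}

\begin{thebibliography}{MNU24}

\bibitem[A94]{A94} V. Alexeev, \textit{Boundedness and $K^2$ for log surfaces}, Internat. J. Math. 5 (1994), 779--810.

\bibitem[CU26]{CU26} M. Canedo, G. Urz\'ua, \textit{Rational homology disk degenerations of elliptic surfaces}, arXiv:2605.06668.

\bibitem[ES17]{ES17} J. D. Evans, I. Smith, \textit{Bounds on Wahl singularities from symplectic topology}, arXiv:1708.02268.

\bibitem[FRU23]{FRU23} F. Figueroa, J. Rana, G. Urz\'ua, \textit{Optimal bounds for many T-singularities in stable surfaces}, arXiv:2308.05624.

\bibitem[K92]{K92} Y. Kawamata, \textit{Moderate degenerations of algebraic surfaces}, in: Complex algebraic varieties (Bayreuth, 1990), Lecture Notes in Math. 1507, Springer, 1992, 113--132.

\bibitem[KSB88]{KSB88} J. Koll\'ar, N. I. Shepherd-Barron, \textit{Threefolds and deformations of surface singularities}, Invent. Math. 91 (1988), 299--338.

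\bibitem[MNU24]{MNU24} V. Monreal, J. Negrete, G. Urz\'ua, \textit{Classification of Horikawa surfaces with T-singularities}, arXiv:2410.02943.

\bibitem[R17]{R14} J. Rana, \textit{A boundary divisor in the moduli spaces of stable quintic surfaces}, Internat. J. Math. 28 (2017).

\bibitem[RU17]{RU17} J. Rana, G. Urz\'ua, \textit{Optimal bounds for T-singularities in stable surfaces}, Adv. Math. 345 (2019), 814--844; arXiv:1708.02278.

\bibitem[S91]{S89} J. Stevens, \textit{On the versal deformation of cyclic quotient singularities}, in: Singularity theory and its applications, Part I, Lecture Notes in Math. 1462, Springer, 1991, 302--319.

\end{thebibliography}

\end{document}
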